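\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[Motives of symmetric products]{Motives and Lawson homology of symmetric products of projective spaces}
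\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the integral Voevodsky motive of the symmetric product $\SP^d(\PP^n)$ of complex projective space. It is a direct sum of Tate twists of explicit complexes of abelian groups, built from derived divided powers. We deduce that the cycle class map from the Lawson homology group $L_qH_{2q+r}$ to integral singular homology is split injective for all $q,r\geq0$. It fails to be surjective exactly when $n\geq2$, $d\geq2r+6$ and $3r+10\leq q\leq nd-r-2$. For $r=0$, split injectivity is a theorem of Chen and Hu on Chow groups. The formula extends to symmetric products of every projective variety whose motive has the same split form. Finally, we prove an integral suspension theorem for the motives of stable Chow varieties. This carries the stable comparison over to cycles of any dimension.
\end{abstract}

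\maketitle

\section{Introduction and main results}

We work over $\CC$. For $n,d\geq0$, put
\[
X_{n,d}=\SP^d(\PP^n)=(\PP^n)^d/\mathfrak S_d .
\]
The Lawson homology group $L_qH_{2q+r}(X)$ of a projective variety $X$ is the $r$-th homotopy group of the topological group of $q$-cycles on $X$. For $r=0$ it is the group of $q$-cycles modulo algebraic equivalence. Friedlander and Mazur \cite{FM} defined cycle class maps
\[
\cl\colon L_qH_{2q+r}(X)\longrightarrow H_{2q+r}(X,\ZZ).
\]
For $X_{n,d}$ these are rational isomorphisms, and Chen and Hu conjectured that they are integral isomorphisms \cite[Conj.~1.2]{CHLawson}.

The corresponding problem for Chow groups has been solved. Chen and Hu \cite[Thms.~1.1 and~1.2]{CH} proved that $\CH_q(X_{n,d})\to H_{2q}(X_{n,d},\ZZ)$ is split injective with cokernel killed by $d!$, and that it is not always onto. Chen, Hu and Xie \cite{CHX} then found the elementary divisors of both groups. They showed that the torsion has exponent $\lcm(1,\ldots,d)$ for $n\geq2$, and that surjectivity first fails at $q=10$, $d=6$. These results do not determine the Lawson homology groups with $r>0$, the higher Chow groups, or the motive.

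We first settle the comparison for all values of the four indices.

\begin{theorem}\label{theorem:main-comparison}
For all $n,d,q,r\geq0$, the map
\[
\cl\colon L_qH_{2q+r}(X_{n,d})\longrightarrow H_{2q+r}(X_{n,d},\ZZ)
\]
is split injective, with finite cokernel killed by $\lcm(1,\ldots,d)$. It fails to be an isomorphism if and only if
\begin{equation}\label{eq:range}
n\geq2,\qquad d\geq2r+6,\qquad 3r+10\leq q\leq nd-r-2 .
\end{equation}
Moreover $\CH_q(X_{n,d})=L_qH_{2q}(X_{n,d})$.
\end{theorem}

This is a consequence of a formula for the integral motive. Write $A\{w\}=A\otimes\ZZ(w)[2w]$. We call a motive \emph{split} if it is isomorphic to a finite sum $\bigoplus_{w\geq0}C_w\{w\}$, where each $C_w$ is a perfect complex of abelian groups with homology in nonnegative degrees. A projective variety with an affine paving has split motive, by localization and the vanishing of $\Hom(\ZZ\{a\},\ZZ\{b\}[1])$.

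Tensor products of complexes are derived. Let $L\Sym$ and $L\Gamma$ be the Dold--Puppe derived functors of the symmetric and divided power algebras \cite{DP}. We apply them to complexes with an auxiliary bigrading by \emph{degree} $d$ and \emph{weight} $w$. The symbol $A\langle d,w\rangle$ denotes $A$ placed in that bidegree. For $j\geq1$, define
\begin{equation}\label{eq:generators}
N_j=\ZZ\langle1,j\rangle\ \oplus
\bigoplus_{\ell\ \mathrm{prime}}\
\bigoplus_{\substack{0=a_1\leq\cdots\leq a_j\\ a_j>0}}
(\ZZ/\ell)^{\otimes s(a)}
\bigl\langle \ell^{a_j},\ \ell^{a_1}+\cdots+\ell^{a_j}\bigr\rangle ,
\end{equation}
where $s(a)$ is the number of indices $i$ with $a_i<a_{i+1}$. The complex $(\ZZ/\ell)^{\otimes s}$ is the sum of $\binom{s-1}{b}$ copies of $\ZZ/\ell[b]$ over $0\leq b<s$.

\begin{theorem}\label{theorem:main-motive}
Let $V$ be a projective variety with split motive $M(V)\cong\bigoplus_jC_j\{j\}$, and set
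\[
K=L\Sym\bigl(C_0\langle1,0\rangle\bigr)\otimes
L\Gamma\Bigl(\bigoplus_{j\geq1}C_j\otimes N_j\Bigr).
\]
Then, for every $d\geq0$,
\begin{equation}\label{eq:motive}
M(\SP^d(V))\cong\bigoplus_{w\geq0}K_{d,w}\{w\}.
\end{equation}
For $k\geq2q$, the cycle class map on $L_qH_k(\SP^d(V))$ is isomorphic to the inclusion
\begin{equation}\label{eq:lawson}
\bigoplus_{w\geq q}H_{k-2w}(K_{d,w})\ \subset\ \bigoplus_{w\geq0}H_{k-2w}(K_{d,w}).
\end{equation}
Conversely, if $V$ is projective and $M(\SP^d(V))$ is split for some $d\geq1$, then $M(V)$ is split.
\end{theorem}

For $V=\PP^n$ one takes $C_0=\cdots=C_n=\ZZ$. The groups $H_0(K_{d,q})$ are then the Chow groups of \cite[Thm.~3.1]{CHX}, where the sequences $a$ already occur as labels. With field coefficients, Voevodsky \cite{VoeEM} proved that the symmetric powers of the motives $\ZZ\{j\}$ are sums of shifted Tate motives. He also computed the $\ell$-th power modulo $\ell$. For motivic Eilenberg--Mac Lane spaces in characteristic $\ell$, see \cite{BH}. The Betti realization of \eqref{eq:motive} is a form of the classical calculation of Cartan and Milgram \cite{Cartan,Milgram}.

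We next consider the Chow variety $C_{p,d}(\PP^n)$ of effective $p$-cycles of degree $d$. At finite degree, injectivity of the cycle class map on Chow groups already fails for space curves \cite{CHCurves}. We therefore pass to the limit $\mathcal C_p(\PP^n)$ under addition of a fixed $p$-plane. Its Chow groups and Lawson homology groups are defined as direct limits, and its motive as $\hocolim_dM(C_{p,d}(\PP^n))$.

\begin{theorem}\label{theorem:main-suspension}
For $0\leq p\leq n$, algebraic suspension induces an isomorphism of integral motives $M(\mathcal C_p(\PP^n))\to M(\mathcal C_{p+1}(\PP^{n+1}))$. It therefore induces isomorphisms on integral Chow groups and Lawson homology. One has
\[
M(\mathcal C_p(\PP^n))\cong\bigoplus_{d,w\geq0}L\Gamma(N_1\oplus\cdots\oplus N_{n-p})_{d,w}\{w\}.
\]
The cycle class maps on $\CH_q(\mathcal C_p(\PP^n))$ and $L_qH_{2q+r}(\mathcal C_p(\PP^n))$ are split injective. The latter fails to be surjective exactly when $n-p\geq2$ and $q\geq3r+10$.
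\end{theorem}

Rational suspension theorems appear in \cite{CHChow,CHLawson}. Integral Chow suspension was left open in \cite[\S5.4]{CH}.

Theorem~\ref{theorem:main-motive} is proved by removing one Tate twist at a time. Forgetting an affine coordinate replaces a symmetric power by configurations labelled in the divided power algebra $\Gamma[x]$. This algebra is a complete intersection, and the nonlinear terms of its equations act through the reduced diagonal of a motivic sphere. That diagonal is null-homotopic, so the equations may be replaced by their linear parts. The result is again a symmetric power.

\section{Symmetric powers of finite correspondences}

In this section we set up a model in which symmetric powers of motives are computed pointwise. We use it to show that $M(\SP^d(V))$ depends only on $M(V)$. Varieties are reduced and quasiprojective, and may be reducible.

\subsection{Motives and equidimensional cycles}

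Let $\DM$ be the category of effective integral motives over $\CC$, with arbitrary sums. A map of complexes of presheaves with transfers is an \emph{equivalence} if it becomes invertible in $\DM$. For smooth connected $U$, let $z(X,q)(U)$ be the free abelian group on the integral closed subvarieties of $U\times X$ that are dominant and equidimensional of relative dimension $q$ over $U$. If $X$ is projective, then $z(X,0)=\Cor(-,X)$ represents $M(X)$. We use the following results.

\begin{itemize}
\item[(F1)] For $Z\subset X$ closed, $z(X,q)/z(Z,q)\to z(X\setminus Z,q)$ is an equivalence \cite[Thm.~5.11]{FV}.
\item[(F2)] Flat pullback $z(X,q)\to z(X\times\Af^1,q+1)$ is an equivalence. For $W$ smooth of pure dimension $m$, one has $\uHom(M(W),z(X,q))\cong z(X\times W,q+m)$ \cite[Thms.~8.2 and~8.3]{FV}.
\item[(F3)] For $W$ smooth and $X$ projective, the complex $\Cor(W\times\Delta^\bullet,X)$ computes the groups $\Hom(M(W)[i],M(X))$ \cite[Thm.~8.1]{FV}.
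\item[(F4)] One has $M(X)\otimes M(X')\cong M(X\times X')$ \cite[Prop.~4.1.7]{Voe}.
\item[(F5)] A presheaf with transfers is zero in $\DM$ if each of its sections is killed by a proper birational morphism of smooth varieties \cite[Thm.~4.1.2]{Voe}.
\end{itemize}

\subsection{A pointwise model}

For a smooth connected variety $U$, let $\overline U$ be its normalization in an algebraic closure of $\CC(U)$, and let $G_U$ be the Galois group. A \emph{system} is a presheaf of abelian groups on the category of the schemes $\overline U$ and all $\CC$-morphisms between them. Tensor products and symmetric powers of systems are formed pointwise. A variety $X$ gives the system $\ZZ[X]$, whose value at $\overline U$ is free on $X(\overline U)$.

The scheme $\overline U$ is normal with algebraically closed function field, so a map from $\overline U$ lifts along any finite surjective morphism. For a finite quotient $X\to X/G$, two lifts are conjugate at the generic point, hence conjugate. Thus $(X/G)(\overline U)=X(\overline U)/G$, and in particular
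\[
\Sym^d\ZZ[X]=\ZZ[\SP^d(X)].
\]
Passing to the limit over Galois covers gives $U(\overline W)=\overline U(\overline W)/G_U$. For a system $F$ we may therefore put
\[
F^\flat(U)=\Hom(\ZZ[U],F)=F(\overline U)^{G_U}.
\]
The $G_U$-orbits in $X(\overline U)$ are finite. They correspond to the integral closed subvarieties of $U\times X$ that are finite and surjective over $U$. Hence $\ZZ[X]^\flat=\Cor(-,X)$. This is the description of finite correspondences due to Suslin and Voevodsky \cite[\S\S5--6]{SV}, and it respects composition and products. It follows that every $F^\flat$ is a presheaf with transfers.

For a simplicial system $F$, let $M(F)\in\DM$ be the class of the chain complex of $F^\flat$. Multisimplicial systems are replaced by their diagonals. We call $f$ an equivalence if $M(f)$ is invertible.

\begin{lemma}\label{lemma:principles}
Let $F$ and $F'$ be simplicial systems.
\begin{enumerate}
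\item A map $F\to F'$ is an equivalence if it is one in each simplicial degree. It is also one if each $F(\overline U)\to F'(\overline U)$ is a $G_U$-equivariant simplicial homotopy equivalence.
\item Suppose that the groups $F_m(\overline U)$, $m\geq0$, carry simplicial structures $F^t$ indexed by $t\in\Af^1(\overline U)$, naturally in $(\overline U,t)$. Then $M(F^0)\cong M(F^1)$.
\item If all terms of $F$ and $F'$ are direct summands of systems $\ZZ[X]$, then $M(F\otimes F')\cong M(F)\otimes M(F')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The object $M(F)$ is the homotopy colimit of the $M(F_m)$, and equivariant homotopies pass to invariants. This proves (1).

A map $E\otimes\ZZ[\Af^1]\to E'$ induces $E^\flat(U)\to E'^\flat(U\times\Af^1)$. Thus $\Af^1$-homotopy equivalences of systems are equivalences. In (2), the systems $F_m\otimes\ZZ[\Af^1]$ form a simplicial system, with the structure $F^t$ on the summand indexed by $t$. The inclusions of $F^0$ and $F^1$ are termwise $\Af^1$-homotopy equivalences, so (1) applies.

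In (3), the natural product map is a termwise equivalence by (F4).
\end{proof}

\subsection{Dependence on the motive}

We call a simplicial system \emph{admissible} if each term is a direct summand of $\ZZ[W]$ for some smooth projective $W$. The following is a variant of Voevodsky's construction of derived symmetric powers \cite[\S2]{VoeEM}.

\begin{proposition}\label{proposition:invariance}
For admissible $E$, the isomorphism class of $M(\Sym^dE)$ depends only on that of $M(E)$. If $V$ is projective and $M(V)\cong M(E)$, then $M(\SP^d(V))\cong M(\Sym^dE)$.
\end{proposition}

\begin{proof}
Let $\mathcal J$ be the category of finite correspondences between finite disjoint unions of varieties $W\times\Af^m$, with $W$ smooth projective. Let $\mathcal D$ be the $\infty$-category of simplicial additive presheaves on $\mathcal J$. The functor $X\mapsto M(\Sym^d\ZZ[X])$ on $\mathcal J$ extends to a functor $\mathbf S\colon\mathcal D\to\DM$ preserving sifted colimits \cite[Prop.~5.5.8.15]{Lurie}. For admissible $E$ we have $\mathbf S(E^\flat)=M(\Sym^dE)$.

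The projection $\SP^d(X\times\Af^1)\to\SP^d(X)$ is an $\Af^1$-homotopy equivalence. Taking sifted colimits, we find that $\mathbf S$ inverts $F\otimes\Cor(-,\Af^1)\to F$ for every $F\in\mathcal D$. Hence $\mathbf S$ inverts $\Af^1$-homotopy equivalences, such as $F\to F(-\times\Delta^m)$. It therefore inverts their realization $F\to F(-\times\Delta^\bullet)$. By (F3), the object $E^\flat(-\times\Delta^\bullet)$ of $\mathcal D$ is $R\Hom(M(-),M(E))$. This proves the first assertion.

By resolution of singularities there is a hyperenvelope $V_\bullet\to V$ with smooth projective terms \cite[\S1.4]{GS}. This means that $V_\bullet(L)\to V(L)$ is a trivial fibration for every field $L\supset\CC$. It remains to show that $\ZZ[\SP^d(V_\bullet)]\to\ZZ[\SP^d(V)]$ is an equivalence for all $d$. Indeed, the case $d=1$ then allows us to apply the first assertion to $\ZZ[V_\bullet]$ and $E$.

Let $L=\CC(U)$. The map $V_\bullet(\overline L)\to V(\overline L)$ is a trivial fibration on the fixed points of each open subgroup of $G_U$, and all stabilizers are open. Lifting one orbit of simplices at a time shows that it is an equivariant homotopy equivalence. Apply $\SP^d$, form free abelian groups, and take invariants. We see that the cone of
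\[
\Cor(-,\SP^d(V_\bullet))\longrightarrow\Cor(-,\SP^d(V))
\]
is acyclic over $L$. So a cycle of this cone over $U$ bounds over $L$. The bounding chain consists of finitely many zero-cycles on projective varieties. By flattening and resolution, these extend to finite correspondences on a smooth proper birational model of $U$. The boundary equation holds there because it holds generically. By (F5), all homology presheaves of the cone vanish in $\DM$, and so does the cone.
\end{proof}

\section{The motivic decomposition}

The aim of this section is formula \eqref{eq:motive}. Let $S_j$ be the $j$-fold smash power of the pointed presheaf $(\PP^1,\infty)$, and let $T^j$ be its reduced free abelian system. Then $T^j$ is a direct summand of $\ZZ[(\PP^1)^j]$, and $M(T^j)=\ZZ\{j\}$. By Proposition~\ref{proposition:invariance}, we must compute $M(\Sym^d(T^j\otimes C))$ for a complex $C$.

\subsection{Configurations with labels in a ring}

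Let $A=\bigoplus_{e\geq0}A_e$ be a commutative ring with $A_0=\ZZ$. This grading involves no signs. For a pointed set $S$, let $S\odot A$ be the tensor product of copies of $A$ indexed by $S\setminus\{*\}$. Multiplication and augmentation make it functorial in $S$. This is the Loday construction; see \cite{Pirashvili}. Its part of degree $d$ is
\begin{equation}\label{eq:loday}
(S\odot A)_d=\bigoplus_{\sum m_s=d}\ \bigotimes_{s\neq*}A_{m_s}.
\end{equation}

We need a variant with scalars. A homomorphism between free abelian groups with finite bases is \emph{monomial} if it has the form $b_i\mapsto a_ib_{f(i)}$, with $a_i\in\ZZ$. If $C$ has basis $I$, put $C\odot A=A^{\otimes I}$. A monomial map acts by sending $v\in A_e$ in the factor $i$ to $a_i^ev$ in the factor $f(i)$.

Every perfect complex with homology in nonnegative degrees is represented by a simplicial group with monomial structure maps. Indeed, this holds for $\ZZ[b]$, using a simplicial sphere, and for $\ZZ/m$, using the bar construction of $m\colon\ZZ\to\ZZ$. The property passes to sums and tensor products. We fix such a simplicial group $C$. Raising all matrix entries to the $e$-th power gives another one, denoted $C^{[e]}$.

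Let $\Gamma[x]=\bigoplus_e\ZZ\gamma_e$ be the divided power algebra on a generator $x=\gamma_1$ of degree one. Define the simplicial system of graded rings
\[
G_j(C)=C\odot(S_j\odot\Gamma[x]).
\]
For $j=0$ this is the constant system $L\Gamma(C)$.

\subsection{Removing one affine coordinate}

Totaro observed that $\SP^d(Y\times\Af^1)\to\SP^d(Y)$ is piecewise a vector bundle; see \cite[Lem.~4.4]{Goettsche}. The next result shows that the pieces are glued by the multiplication of $\Gamma[x]$.

\begin{proposition}\label{proposition:coordinate}
For $j,d\geq0$, there is an isomorphism
\[
M\bigl(\Sym^d(T^{j+1}\otimes C)\bigr)\cong M\bigl(G_j(C)_d\otimes T^d\bigr).
\]
\end{proposition}

\begin{proof}
First let $C$ be a single group with basis $I$. Put
\[
Y=I\times\Af^j\subset Y^c=I\times(\PP^1)^j,\qquad
\pi\colon W=\SP^d(Y\times\Af^1)\longrightarrow B=\SP^d(Y),
\]
and $G=G_j(C)_d$. The group $G(\overline U)$ has a basis $\gamma_\mu=\prod_y\gamma_{m_y}(y)$. Here $\mu=\sum m_yy$ runs over the $\overline U$-points of $\SP^d(Y^c)$ whose generic point lies in $B$.

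The fiber of $\pi$ over a geometric point $\sum m_yy$ receives a finite bijective map from $\prod_y\SP^{m_y}(\Af^1)=\Af^d$. The Galois action on this vector space is semilinear, so the map descends to a map from $\Af^d$ over the residue field. Spreading out, every nonempty closed $Z\subset B$ has a nonempty open subset $Z^\circ$ on which the partition $(m_y)$ is constant and over which there is a finite bijective morphism
\begin{equation}\label{eq:bundle}
Z^\circ\times\Af^d\longrightarrow\pi^{-1}(Z^\circ).
\end{equation}

Consider the maps
\begin{equation}\label{eq:zigzag}
(G\otimes T^d)^\flat\xrightarrow{\ \Phi\ }z(W\times\Af^d,d)
\longleftarrow z(W,0)\longleftarrow\Sym^d(T^{j+1}\otimes C)^\flat .
\end{equation}
The last term is the quotient of $\Cor(-,\SP^d(Y^c\times\PP^1))$ by the cycles supported outside $W$. The last arrow is restriction, and is an equivalence by (F1). The middle arrow is flat pullback, and is an equivalence by (F2). A Galois orbit of basis elements of $(G\otimes T^d)(\overline U)$ determines an integral closed subvariety of $U\times B\times\Af^d$, quasifinite and dominant over $U$. We define $\Phi$ on the orbit sum to be the reduced inverse image of this subvariety under $\pi$.

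We check that $\Phi$ is a map of presheaves with transfers. Consider the map of systems
\[
\sigma\colon(T^j\otimes C)^{\otimes d}\longrightarrow G,\qquad
y_1\otimes\cdots\otimes y_d\longmapsto\prod_i\gamma_1(y_i)=\Bigl(\prod_ym_y!\Bigr)\gamma_\mu ,
\]
where $\mu=\sum y_i$. The map $\prod_i(\{y_i\}\times\Af^1)\to\pi^{-1}(\mu)_{\mathrm{red}}$ has the same degree $\prod_ym_y!$. Compare geometric generic fibers over $U$. It follows that $\Phi\circ(\sigma\otimes1)^\flat$ is the composite of restriction to $Y^d\times\Af^d$, flat pullback to $(Y\times\Af^1)^d\times\Af^d$, and finite pushforward to $W\times\Af^d$. This composite respects transfers. The cokernel of $(\sigma\otimes1)^\flat$ is torsion and the target of $\Phi$ is torsion free, so $\Phi$ respects transfers too.

Let a monomial map act on the two middle terms of \eqref{eq:zigzag} by pushforward along $f$, multiplied by $\prod a_i^{d_i}$ on the component with $d_i$ points over $i\in I$. The two right-hand arrows, the map $\sigma$, and the composite above all commute with monomial maps. By the same torsion argument, so does $\Phi$.

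We now show that $\Phi$ is an equivalence. For closed $Z\subset B$, let $G_Z\subset G$ be the subsystem spanned by the $\gamma_\mu$ with generic point in $Z$. Then $\Phi$ restricts to
\[
\Phi_Z\colon(G_Z\otimes T^d)^\flat\longrightarrow z(\pi^{-1}(Z)\times\Af^d,d).
\]
We use noetherian induction on $Z$. Choose $Z^\circ$ as above, put $Z'=Z\setminus Z^\circ$, and let $Z^c$ be the closure of $Z$ in $\SP^d(Y^c)$. A pullback sends $\gamma_\mu$ to the corresponding basis element, with coefficient one, unless points collide or leave $Y$. In either of those cases $\mu$ leaves $Z^\circ$. Therefore
\[
G_Z/G_{Z'}=\ZZ[Z^c]/\ZZ[Z^c\setminus Z^\circ].
\]
These quotients commute with $\flat$, because they come from inclusions of permutation bases. By (F1), the map of quotients induced by $\Phi_Z$ and $\Phi_{Z'}$ is identified in $\DM$ with the reduced inverse image
\[
z(Z^\circ\times\Af^d,0)\longrightarrow z(\pi^{-1}(Z^\circ)\times\Af^d,d).
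\]
This is flat pullback followed by pushforward along \eqref{eq:bundle}. The pullback is an equivalence by (F2). The pushforward is an isomorphism, since in characteristic zero a finite bijective morphism preserves residue fields. This completes the induction.

For simplicial $C$, apply \eqref{eq:zigzag} in each simplicial degree.
\end{proof}

\subsection{Linearizing the divided power relations}

For $e\geq2$, let $\nu(e)$ be the greatest common divisor of the $\binom ei$ with $0<i<e$. It equals $\ell$ if $e$ is a power of the prime $\ell$, and $1$ if $e$ is not a prime power. Choose integers $c_{e,i}$ with $\sum_ic_{e,i}\binom ei=\nu(e)$. Take variables $y_e$ $(e\geq1)$ and $z_e$ $(e\geq2)$ of degree $e$, and define a ring map $\ZZ[z]\to\ZZ[y]$ by
\[
z_e\longmapsto\rho_e=\nu(e)y_e-\sum_{0<i<e}c_{e,i}\,y_iy_{e-i}.
\]
Let $R$ be its bar construction. This is a simplicial graded ring with terms $\ZZ[y]\otimes\ZZ[z]^{\otimes m}$, which computes $\ZZ[y]\otimes^L_{\ZZ[z]}\ZZ$. The following is a global form of the usual presentation of $\Gamma[x]$ at a prime.

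\begin{lemma}\label{lemma:resolution}
The map $R\to\Gamma[x]$ given by $y_e\mapsto\gamma_e$ is a weak equivalence.
\end{lemma}

\begin{proof}
Each $\rho_e$ maps to zero. In each degree $e$ both sides are perfect, so it suffices to prove the assertion modulo every prime $\ell$.

Put $u_s=y_{\ell^s}$. The $u_s$, together with the $\rho_e$ for $e$ not a power of $\ell$, are polynomial generators of $\ZZ_{(\ell)}[y]$. Modulo these $\rho_e$ we can write
\[
\rho_{\ell^s}=\ell u_s-g_s(u_0,\ldots,u_{s-1}),
\]
with $g_s$ homogeneous of degree $\ell^s$. By Legendre's formula, a monomial of $g_s$ with $a$ factors maps to $\gamma_{\ell^s}$ times an integer of valuation $(a-1)/(\ell-1)$. This valuation is one for $u_{s-1}^\ell$, and at least two for every other monomial. Since $g_s$ maps to $\ell\gamma_{\ell^s}$, the coefficient of $u_{s-1}^\ell$ is a unit.

Thus, modulo $\ell$ and up to a unit, $\rho_{\ell^s}$ is monic of degree $\ell$ in $u_{s-1}$ over $\FF_\ell[u_0,\ldots,u_{s-2}]$. These elements form a regular sequence. The quotient has as a basis the monomials in the $u_s$ with all exponents less than $\ell$. These map to a basis of $\Gamma[x]/\ell$.
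\end{proof}

Put $Q_1=\ZZ$. For $e\geq2$, let $Q_e$ be the bar construction of $\nu(e)\colon\ZZ\to\ZZ$, which represents $\ZZ/\nu(e)$.

\begin{proposition}\label{proposition:recursion}
For $j\geq1$ and $d\geq0$,
\[
M\bigl(\Sym^d(T^{j+1}\otimes C)\bigr)\cong
\bigoplus_{\sum em_e=d}\Bigl(\bigotimes_{e\geq1}
M\bigl(\Sym^{m_e}(T^j\otimes C\otimes Q_e)\bigr)\Bigr)\{d\}.
\]
\end{proposition}

\begin{proof}
In each degree $e$, the map $R\to\Gamma[x]$ is a weak equivalence of simplicial free abelian groups, hence a simplicial homotopy equivalence. The right side of \eqref{eq:loday} is a functor of the abelian groups $A_e$ alone, equivariantly for permutations of $S$. Such a functor preserves simplicial homotopies. By Lemma~\ref{lemma:principles}(1), we may therefore replace $\Gamma[x]$ by $R$ in Proposition~\ref{proposition:coordinate}. Part (3) of that lemma gives
\begin{equation}\label{eq:resolved}
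M\bigl(\Sym^d(T^{j+1}\otimes C)\bigr)\cong M\bigl((C\odot(S_j\odot R))_d\bigr)\{d\}.
\end{equation}

Let $\delta\colon T^j\to T^j\otimes T^j$ be the reduced diagonal, $[s]\mapsto[s]\otimes[s]$. Since $j\geq1$, we have $\Hom(\ZZ\{j\},\ZZ\{2j\})=\CH^j(\operatorname{Spec}\CC)=0$. By (F3) there is a map
\[
h\colon T^j\otimes\ZZ[\Af^1]\longrightarrow T^j\otimes T^j,\qquad h_0=0,\quad h_1=\delta .
\]
For $t\in\Af^1(\overline U)$, define a map of graded rings at $\overline U$ by
\[
\Sym\Bigl(\bigoplus_{e\geq2}T^jz_e\Bigr)\longrightarrow\Sym\Bigl(\bigoplus_{e\geq1}T^jy_e\Bigr),\qquad
vz_e\longmapsto\nu(e)\,vy_e-\sum_ic_{e,i}\,\kappa_{i,e-i}(h_t(v)),
\]
where $\kappa_{i,i'}(v\otimes v')=(vy_i)(v'y_{i'})$. Let $R^t$ be its bar construction. The terms of $R^t$ do not depend on $t$, and
\[
R^1=S_j\odot R,\qquad R^0=\Sym\Bigl(\bigoplus_eT^j\otimes Q_e\Bigr),
\]
with $Q_e$ in degree $e$. By Lemma~\ref{lemma:principles}(2), we may replace $C\odot R^1$ in \eqref{eq:resolved} by
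\[
C\odot R^0=\bigotimes_e\Sym\bigl(T^j\otimes C^{[e]}\otimes Q_e\bigr).
\]

Finally, $C^{[e]}\otimes Q_e$ and $C\otimes Q_e$ are homotopy equivalent simplicial free groups. This is clear if $e=1$ or $\nu(e)=1$. If $e$ is a power of $\ell$, they represent $C^{[e]}/\ell$ and $C/\ell$, which coincide by Fermat's little theorem. Parts (1) and (3) of Lemma~\ref{lemma:principles} finish the proof.
\end{proof}

\subsection{The closed formula}

\begin{theorem}\label{theorem:spheres}
For $j\geq1$ and $d\geq0$,
\[
M\bigl(\Sym^d(T^j\otimes C)\bigr)\cong\bigoplus_wL\Gamma(C\otimes N_j)_{d,w}\{w\}.
\]
\end{theorem}

\begin{proof}
Since $N_1=\ZZ\langle1,1\rangle$, the case $j=1$ is Proposition~\ref{proposition:coordinate} for $G_0(C)$. The functor $L\Gamma$ turns sums into tensor products. So Proposition~\ref{proposition:recursion} gives the inductive step, provided that
\begin{equation}\label{eq:generator-recursion}
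N_{j+1}\simeq\bigoplus_{e\geq1}\ \bigoplus_{m,w}\bigl(Q_e\otimes(N_j)_{m,w}\bigr)\langle em,\ w+em\rangle .
\end{equation}
Starting from $N_1$, this recursion produces one summand $Q_{e_2}\otimes\cdots\otimes Q_{e_j}$ for each sequence $(e_2,\ldots,e_j)$. Its bidegree is $(d_j,\ d_1+\cdots+d_j)$, where $d_1=1$ and $d_i=e_2\cdots e_i$. If all $e_i=1$, the summand is $\ZZ\langle1,j\rangle$. Otherwise it is acyclic unless all $e_i$ are powers of one prime $\ell$. In that case $d_i=\ell^{a_i}$, and the summand is $(\ZZ/\ell)^{\otimes s(a)}$. Thus the complexes \eqref{eq:generators} satisfy \eqref{eq:generator-recursion}.
\end{proof}

\begin{proof}[Proof of the motivic assertions of Theorem~\ref{theorem:main-motive}]
The system $E=\bigoplus_jT^j\otimes C_j$ is admissible, and $M(E)\cong M(V)$. We have $\Sym E=\bigotimes_j\Sym(T^j\otimes C_j)$, and the factor with $j=0$ is the constant system $L\Sym(C_0)$. Hence \eqref{eq:motive} follows from Proposition~\ref{proposition:invariance}, Lemma~\ref{lemma:principles}(3) and Theorem~\ref{theorem:spheres}.

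For the converse, choose $o\in V$ and write $\ZZ[V]=\ZZ o\oplus\widetilde E$. Then
\begin{equation}\label{eq:steenrod}
\ZZ[\SP^d(V)]=\bigoplus_{e\leq d}\Sym^e\widetilde E ,
\end{equation}
so $M(V)$ is a summand of $M(\SP^d(V))$. It remains to see that summands of a split motive $\bigoplus_wC_w\{w\}$ are split. There are no nonzero maps $C_w\{w\}\to C_{w'}\{w'\}$ for $w'<w$. An idempotent $\epsilon$ is therefore triangular. It is conjugate to its diagonal part $\epsilon_0$ by the unipotent element $\epsilon\epsilon_0+(1-\epsilon)(1-\epsilon_0)$. The entries of $\epsilon_0$ are idempotents of the $C_w$ in $D(\ZZ)$, so its image is split.
\end{proof}

\begin{example}
By (F1), $M(\Sym^dT^j)$ is the motive with compact support $M^c(\SP^d(\Af^j))$. For $j=2$ the generators are $\ZZ\langle1,2\rangle$ and the $\ZZ/\ell\langle\ell^a,\ell^a+1\rangle$ with $a\geq1$. Since $L\Gamma^2(\ZZ/2)\simeq\ZZ/4\oplus\ZZ/2[1]$, we obtain
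\[
M^c(\SP^4(\Af^2))\cong\ZZ\{8\}\oplus\ZZ/2\{7\}\oplus\bigl(\ZZ/12\oplus\ZZ/2[1]\bigr)\{6\}\oplus\ZZ/2\{5\}.
\]
The shifted summand accounts for the group $H_{13}(X_{2,4},\ZZ)=\ZZ/2$ found in \cite[Thm.~1.2]{CHX}.
\end{example}

\section{Split injectivity and the exact range of surjectivity}

We now read off Lawson homology from the motive. We then locate all the torsion in the complexes $K_{d,w}$ for projective space.

\subsection{Lawson homology of a split motive}

For $A\in\DM$, let
\[
f_qA=\uHom(\ZZ\{q\},A)\{q\}\longrightarrow A
\]
be the evaluation map. The functor $f_q$ commutes with sums. For $A=C\{w\}$, this map is an isomorphism if $w\geq q$, and $f_qA=0$ if $w<q$. The following lemma combines results of Friedlander--Walker and Friedlander--Gabber.

\begin{lemma}\label{lemma:lawson}
There is a triangulated functor $\mathrm B\colon\DM\to D(\ZZ)$ which commutes with sums and satisfies $\mathrm B(C\{w\})\cong C[2w]$, with the following property. Naturally in the projective variety $X$, the cycle class map on $L_qH_k(X)$ is isomorphic to
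\[
H_k\mathrm B(f_qM(X))\longrightarrow H_k\mathrm B(M(X)).
\]
\end{lemma}

\begin{proof}
Let $\mathrm B(F)=F_{\mathrm{cdh}}(\Delta^\bullet_{\mathrm{top}})$ be the semi-topological singular complex of the cdh sheafification of $F$. Evaluation on $\Delta^\bullet_{\mathrm{top}}$ sends cdh-local quasi-isomorphisms to quasi-isomorphisms \cite[Thm.~2.6]{FW}. It commutes with sums and turns $\Af^1$-homotopies into chain homotopies. Thus $\mathrm B$ descends to $\DM$.

By \cite[\S3]{FW}, $H_r\mathrm B(z(X,q))=L_qH_{2q+r}(X)$. For $q=0$ and $X$ projective, this is singular homology by the Dold--Thom theorem. The product with the fundamental class gives a natural map $\mathrm B(F)[2q]\to\mathrm B(F\{q\})$. It is an isomorphism for motives of projective varieties, by the K\"unneth formula. These generate $\DM$, so it is always an isomorphism.

By the description in \cite[\S2]{FG}, the cycle class map is obtained by applying $\mathrm B$ to
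\begin{equation}\label{eq:cycle-map}
z(X,q)\{q\}\longrightarrow z(X\times\Af^q,q)\xleftarrow{\ \sim\ }z(X,0).
\end{equation}
Here the first arrow takes the product of a cycle with a point of $(\PP^1)^q$ and restricts to $\Af^q$. For any $X'$, (F1) and (F2) identify $\uHom(\ZZ\{q\},z(X',q))$ with $z(X',2q)$, by duality followed by pushforward along $(\PP^1)^q$. Under this identification, the adjoint of the first arrow sends $Z$ to $Z\times\Af^q$. It is an equivalence by (F2). Hence \eqref{eq:cycle-map} is the evaluation map $f_qM(X)\to M(X)$.
\end{proof}

Applying the lemma to \eqref{eq:motive} gives \eqref{eq:lawson}. This completes the proof of Theorem~\ref{theorem:main-motive}.

\begin{remark}\label{remark:chow}
For projective $X$, the higher Chow group $\CH_q(X,i)$ is $\Hom(\ZZ\{q\}[i],M(X))$ \cite[\S4.2]{Voe}. Thus \eqref{eq:motive} expresses it through the motivic cohomology of the ground field:
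\[
\CH_q(\SP^d(V),i)\cong\bigoplus_{w\geq q}H^{2(w-q)-i}\bigl(\operatorname{Spec}\CC,\ K_{d,w}\otimes\ZZ(w-q)\bigr).
\]
For $i=0$ the terms with $w>q$ vanish, since $H^a(\operatorname{Spec}\CC,\ZZ(b))=0$ for $a>b$. So $\CH_q$ and $L_qH_{2q}$ are both isomorphic to the finitely generated group $H_0(K_{d,q})$. The natural surjection between them is therefore an isomorphism.
\end{remark}

\subsection{The location of the torsion}

\begin{proposition}\label{proposition:support}
Let $V=\PP^n$. The group $H_i(K_{d,w})$ is finitely generated, and is finite for $i>0$. Its torsion subgroup is killed by $\lcm(1,\ldots,d)$. For $i\geq0$, this subgroup is nonzero if and only if
\begin{equation}\label{eq:support}
n\geq2,\qquad d\geq2(i+1),\qquad 3(i+1)\leq w\leq nd-(i+1).
\end{equation}
\end{proposition}

\begin{proof}
There are free generators $\ZZ\langle1,j\rangle$ for $0\leq j\leq n$. Each of their powers contributes a copy of $\ZZ$ in homological degree zero. The other generators occur only for $n\geq2$. They have the form $\ZZ/\ell[b]\langle e,v\rangle$ with $b<s=s(a)$. Since the sequence $a$ takes $s+1$ distinct values and has length at most $n$,
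\begin{equation}\label{eq:inequalities}
e\geq2^s\geq2s,\qquad v\geq2^{s+1}-1\geq3s,\qquad ne-v\geq s.
\end{equation}
The complex $K_{d,w}$ is a finite sum of tensor products of powers of generators.

Let $m\geq1$. The complex $L\Gamma^m(\ZZ/\ell[b])$ is represented by finitely generated free groups in degrees at most $m(b+1)\leq ms$ \cite[4.23]{DP}. It becomes acyclic after inverting $\ell$. The composite $\Gamma^m\to\Gamma^{m-1}\otimes\Gamma^1\to\Gamma^m$ is multiplication by $m$, so the homology is killed by $\ell m$. If this factor occurs in $K_{d,w}$, then $\ell m\leq em\leq d$. Its homology, and that of any tensor product containing it, is then killed by a power of $\ell$ which is at most $d$. This proves the first two assertions.

Consider a tensor product involving a torsion generator, and let $t$ be the sum of the numbers $ms$ over its torsion factors. It is a free complex in degrees at most $t$ with finite homology. Hence $H_i\neq0$ forces $t\geq i+1$. Summing \eqref{eq:inequalities} gives $d\geq2t$ and $3t\leq w\leq nd-t$. So \eqref{eq:support} is necessary.

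Conversely, assume \eqref{eq:support} and put $t=i+1$. The generators of degree two are the $\ZZ/2\langle2,j+c\rangle$ with $1\leq c<j\leq n$. Their weights fill the interval $[3,2n-1]$. Choose $t$ of them and $d-2t$ free generators, with repetitions allowed. The total weight can be any integer in $[3t,nd-t]$, so we may take it to be $w$. The resulting summand $P$ of $K_{d,w}$ is a tensor product of complexes $L\Gamma^m(\ZZ/2)$ whose indices $m$ add up to $t$.

Now $L\Gamma^m(\ZZ/2)\otimes\FF_2=L\Gamma^m_{\FF_2}(\FF_2\oplus\FF_2[1])$ contains $L\Gamma^m_{\FF_2}(\FF_2[1])$ as a summand. The latter is the degree $m$ part of the normalized bar complex of $\Gamma[x]/2$. Its top term is spanned by $[x|\cdots|x]$, in homological degree $m$. This is a cycle because $x^2=2\gamma_2=0$. By the K\"unneth formula, $H_t(P\otimes\FF_2)\neq0$. Since $H_t(P)=0$, the group $H_{t-1}(P)$ has nonzero $2$-torsion.
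\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main-comparison}]
By \eqref{eq:lawson}, the cycle class map is split injective with cokernel
\[
\bigoplus_{c\geq1}H_{r+2c}(K_{d,q-c}).
\]
Proposition~\ref{proposition:support} shows that this is finite and killed by $\lcm(1,\ldots,d)$. It also shows that the summand indexed by $c$ is nonzero exactly when
\[
n\geq2,\qquad d\geq2r+4c+2,\qquad 3r+7c+3\leq q\leq nd-r-c-1 .
\]
These conditions are weakest for $c=1$, where they become \eqref{eq:range}. The last assertion of the theorem is in Remark~\ref{remark:chow}.
\end{proof}

\begin{example}
All the Lawson cycle class maps of $X_{n,d}$ are isomorphisms if and only if $n\leq1$ or $d\leq5$. For $X_{2,6}$ the only exception is $L_{10}H_{20}$. In odd homological degree the first exception is $L_{13}H_{27}$, which occurs for $n\geq2$ and $d\geq8$.
\end{example}

\section{Suspension and stabilization}

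This section proves Theorem~\ref{theorem:main-suspension}. We use Lawson's homotopies and his comparison of the multiples $e$ and $e+1$ of a cycle \cite{Lawson}. Multiplication of cycles by $e$ does not act on Chow groups as the scalar $e$; see \cite[\S5.4]{CH}. We treat it as an $e$-th power in a convolution ring.

Write $A_d=C_{p,d}(\PP^n)$ and $A'_d=C_{p+1,d}(\PP^{n+1})$, and let $\Sigma\colon A_d\to A'_d$ be the suspension. The fixed planes are chosen compatibly with $\Sigma$. We replace varieties by their seminormalizations. This does not change motives, and it makes continuous algebraic maps into morphisms.

\subsection{Lawson's homotopies}

The next lemma is a form of the constructions of Lawson \cite[\S\S4--5]{Lawson} and Friedlander \cite[\S3]{Friedlander}. We recall the argument, since the homotopies must be defined over all of $\Af^1$.

\begin{lemma}\label{lemma:moving}
Fix $d$. For all large $e$ there is a morphism $g_e\colon A'_d\to A_{de}$ such that $\Sigma g_e$ and $g_e\Sigma$ are each joined to $c\mapsto ec$ by a chain of $\Af^1$-homotopies.
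\end{lemma}

\begin{proof}
Let $\mathcal T\subset A'_{de}$ be the open set of cycles with no component in $\PP^n$. Intersection with $\PP^n$ gives $\theta\colon\mathcal T\to A_{de}$. One has $\theta\Sigma=\operatorname{id}$, and $\Sigma\theta$ is $\Af^1$-homotopic to the identity of $\mathcal T$ \cite[\S3]{Friedlander}.

Embed $\PP^{n+1}$ in $\PP^{n+2}$ as the hyperplane $\lambda=0$. Choose points $x_0,x_1$ outside it, with $x_0$ not on the hyperplane $H$ spanned by $x_1$ and $\PP^n$. Let $\mathcal F$ be the vector space of forms of degree $e$ vanishing at $x_0$ and $x_1$. For $f\in\mathcal F$, let $D_f$ be the divisor of $\lambda^e+f$. Given $c\in A'_d$, intersect $D_f$ with the cone over $c$ with vertex $x_0$, and project from $x_1$ to $\PP^{n+1}$. This defines a morphism $\Psi\colon A'_d\times\mathcal F\to A'_{de}$ with $\Psi(c,0)=ec$ \cite[Props.~3.4--3.5]{Friedlander}.

If $\Psi(c,f)\notin\mathcal T$, then $D_f$ contains a component of the intersection of the cone with $H$. Such a component has dimension $p+1$. For fixed $c$, this condition therefore has codimension at least $\binom{p+1+e}{e}-2$ in $\mathcal F$. For large $e$, the union of these loci over $c\in A'_d$ has codimension at least two. So a general $f$ satisfies $\Psi(c,tf)\in\mathcal T$ for all $c$ and all $t\neq0$.

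Put $g_e=\theta\Psi(-,f)$. Then $\Sigma g_e\simeq\Psi(-,f)\simeq\Psi(-,0)$. For $c\in A_d$, the cycle $\Psi(\Sigma c,tf)$ lies in $\mathcal T$ also at $t=0$. Hence $\theta\Psi(\Sigma c,tf)$ is a homotopy from $ec$ to $g_e\Sigma c$.
\end{proof}

\subsection{The convolution ring}

For a projective variety $W$, put
\[
\mathcal R(W)=\varinjlim_m\Hom(M(W),M(A_m)),
\]
and define $\mathcal R'(W)$ likewise from the $A'_m$. The diagonal of $W$ and the addition of cycles make these into commutative rings. Pullback in $W$ and the map $\Sigma_*\colon\mathcal R(W)\to\mathcal R'(W)$ are ring homomorphisms. A morphism $g\colon W\to A_m$ has a class $[g]$, which is invariant under $\Af^1$-homotopy, and $[g+g']=[g][g']$. Let $u_d\in\mathcal R(A_d)$ and $u'_d\in\mathcal R'(A'_d)$ be the classes of the identity maps.

\begin{proposition}\label{proposition:suspension}
Suppose that every $u_d$ is a unit. Then every $u'_d$ is a unit, and
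\[
\Sigma_*\colon\hocolim_dM(A_d)\longrightarrow\hocolim_dM(A'_d)
\]
is an isomorphism.
\end{proposition}

\begin{proof}
Fix $d$ and take $e$ large. The class $[g_e]=g_e^*u_{de}$ is a unit, and Lemma~\ref{lemma:moving} gives
\[
\Sigma_*[g_e]=(u'_d)^e,\qquad\Sigma^*[g_e]=u_d^e .
\]
So $u'_d$ is a unit. The element $\eta=[g_{e+1}][g_e]^{-1}\in\mathcal R(A'_d)$ satisfies $\Sigma_*\eta=u'_d$ and $\Sigma^*\eta=u_d$. For large $m$, it is therefore represented by a map $M(A'_d)\to M(A_m)$ whose two composites with $\Sigma$ are the transition maps. Hence $\Sigma$ induces a bijection on $\varinjlim\Hom(P,-)$ for every compact motive $P$. Such motives generate $\DM$, which proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main-suspension}]
First let $p=0$, and use \eqref{eq:steenrod} with $V=\PP^n$. Addition of $o$ is the evident inclusion of summands. The system $\widetilde E$ is admissible and has the same motive as $T^1\oplus\cdots\oplus T^n$. Proposition~\ref{proposition:invariance} and Theorem~\ref{theorem:spheres} give
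\begin{equation}\label{eq:reduced}
M(\Sym^e\widetilde E)\cong\bigoplus_wL\Gamma(N_1\oplus\cdots\oplus N_n)_{e,w}\{w\},
\end{equation}
and only weights $w\geq e$ occur. Summing over $e$ gives the formula for $M(\mathcal C_0(\PP^n))$.

We claim that $u_d-1$ is nilpotent for $p=0$. Put $W=X_{n,d}$. The element $u_d-1$ vanishes at the point $d\cdot o$, so it factors through $\widetilde M=\bigoplus_{1\leq e\leq d}M(\Sym^e\widetilde E)$. Its $a$-th power then factors through a map $M(W)\to\widetilde M^{\otimes a}$. By \eqref{eq:reduced}, the target is a finite extension of motives $\ZZ(w)[2w+b]$ with $w\geq a$ and $b\geq0$. Since $\Hom(M(W),\ZZ(w)[i])=0$ for $i>w+\dim W$, the map vanishes for $a>\dim W$. This proves the claim, so $u_d$ is a unit.

Induction on $p$, using Proposition~\ref{proposition:suspension}, now proves the assertions about motives. Chow groups are corepresented by compact motives, and $f_q$ and $\mathrm B$ commute with sequential homotopy colimits. Lemma~\ref{lemma:lawson} and Remark~\ref{remark:chow} therefore apply in the limit. Only finitely many weights contribute to a given homological degree, and $w\geq e$ in \eqref{eq:reduced}. Thus each stable cycle class map is isomorphic to that of $X_{n-p,d}$ for large $d$. The remaining assertions follow from Theorem~\ref{theorem:main-comparison}.
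\end{proof}

\subsection{Final remark}

The isomorphism \eqref{eq:motive} depends on choices, and we do not assert that it respects addition of cycles. We obtain no formula for $M(\SP^d(V))$ when $M(V)$ is not split. For $p>0$, Theorem~\ref{theorem:main-suspension} concerns only the limit, and gives no range of stability at finite degree.

\begin{thebibliography}{99}

\bibitem{BH} T.~Bachmann and M.~J.~Hopkins, \emph{Motivic Eilenberg--Mac Lane spaces at the characteristic}, arXiv:2611.02320.

\bibitem{Cartan} H.~Cartan, \emph{Alg\`ebres d'Eilenberg--MacLane et homotopie}, S\'eminaire Henri Cartan 7 (1954/55).

\bibitem{CHChow} Y.~Chen and W.~Hu, \emph{Chow groups of Chow varieties}, arXiv:2603.02244.

\bibitem{CHLawson} Y.~Chen and W.~Hu, \emph{Lawson homology groups of Chow varieties}, arXiv:2603.16252.

\bibitem{CH} Y.~Chen and W.~Hu, \emph{Chow groups of symmetric products of projective spaces}, arXiv:2610.20239.

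\bibitem{CHCurves} Y.~Chen and W.~Hu, \emph{Chow groups and odd homology of Chow varieties of space curves}, arXiv:2611.35779.

\bibitem{CHX} Y.~Chen, W.~Hu and Y.~Xie, \emph{Integral homology and Chow groups for symmetric products of complex projective space}, arXiv:2612.28100.

\bibitem{DP} A.~Dold and D.~Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier 11 (1961), 201--312.

\bibitem{Friedlander} E.~M.~Friedlander, \emph{Algebraic cycles, Chow varieties, and Lawson homology}, Compositio Math. 77 (1991), 55--93.

\bibitem{FG} E.~M.~Friedlander and O.~Gabber, \emph{Cycle spaces and intersection theory}, in: Topological methods in modern mathematics, Publish or Perish, 1993, 325--370.

\bibitem{FM} E.~M.~Friedlander and B.~Mazur, \emph{Filtrations on the homology of algebraic varieties}, Mem. Amer. Math. Soc. 110 (1994), no.~529.

\bibitem{FV} E.~M.~Friedlander and V.~Voevodsky, \emph{Bivariant cycle cohomology}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, 2000, 138--187.

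\bibitem{FW} E.~M.~Friedlander and M.~E.~Walker, \emph{Rational isomorphisms between $K$-theories and cohomology theories}, Invent. Math. 154 (2003), 1--61.

\bibitem{GS} H.~Gillet and C.~Soul\'e, \emph{Descent, motives and $K$-theory}, J. Reine Angew. Math. 478 (1996), 127--176.

\bibitem{Goettsche} L.~G\"ottsche, \emph{On the motive of the Hilbert scheme of points on a surface}, Math. Res. Lett. 8 (2001), 613--627.

\bibitem{Lawson} H.~B.~Lawson, \emph{Algebraic cycles and homotopy theory}, Ann. of Math. 129 (1989), 253--291.

\bibitem{Lurie} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, 2009.

\bibitem{Milgram} R.~J.~Milgram, \emph{The homology of symmetric products}, Trans. Amer. Math. Soc. 138 (1969), 251--265.

\bibitem{Pirashvili} T.~Pirashvili, \emph{Hodge decomposition for higher order Hochschild homology}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000), 151--179.

\bibitem{SV} A.~Suslin and V.~Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. 123 (1996), 61--94.

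\bibitem{Voe} V.~Voevodsky, \emph{Triangulated categories of motives over a field}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, 2000, 188--238.

\bibitem{VoeEM} V.~Voevodsky, \emph{Motivic Eilenberg--MacLane spaces}, Publ. Math. IH\'ES 112 (2010), 1--99.

\end{thebibliography}

\end{document}
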